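\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\ord}{ord}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
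\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Rigid Local Systems and Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Guralnick, Katz and Tiep \cite{GKT} proved that the rigid local system attached to the sums $\sum_x\chi_2(x)\psi(x^{2q-1}+tx)$ has monodromy group $\mathrm{Alt}(2q)$. Their proof goes through a dichotomy: the group is either finite or a full classical group. Dichotomies of this kind are known for several other families, notably hypergeometric, Kloosterman and Airy sheaves, by work of Beukers and Heckman \cite{BH}, Katz \cite{Ka-MG,Ka-GKM,Ka-ESDE}, \v{S}uch \cite{Su}, and Katz and Tiep \cite{KT1,KT2,KT3}. Rigid local systems with group $G_2$ are studied in \cite{DR,Ja}. All of these results use special features of the family at hand, such as a local monodromy element with simple spectrum.

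Here we ask what rigidity alone implies, and we answer this in large rank, with no restriction on the characteristic or on the ramification. If a primitive rigid local system of large rank has infinite projective monodromy, then its connected monodromy is a tensor representation of classical groups of degree \emph{at most two} (Theorem \ref{main}). Thus spin representations, exterior cubes and triple tensor products, for example, cannot occur. The same holds whenever the index of rigidity is bounded.

The known families suggest that the degree should be one. This is false in every characteristic $p>0$ (Theorem \ref{examples}). For instance, if $p\ge5$ and $q$ is an odd power of $p$, then the sums
\begin{equation}\label{sum}
\sum_{s\ne0}\chi_2(s)\,\psi\Bigl(\frac{3s^3-s^{2q-1}-2s^{q^2-q+1}-s^{2-q}}{12}+ts\Bigr)
\end{equation}
come from a rigid local system of rank $q^2-1$ whose group is $\PGL_q$ in its adjoint representation.

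We write the Euler--Poincar\'e formula as an integral against a positive measure, and then compare normalized characters. This follows the spirit of Scott's inequality \cite{Sc} and of the use of fixed point ratios in the genus zero problem \cite{GT}. The main point is a lower bound for the cohomology of $\End(U)^{\otimes3}$ (Theorem \ref{third}). Inequalities reduce it to a single, very constrained, wild local representation, which we rule out by counting $p$-adic digits. We do not use the classification of finite simple groups.

\section{Rigid local systems in general}

Let $k$ be an algebraically closed field of characteristic $p>0$, let $\ell\neq p$ be a prime, and identify $\overline{\Q}_\ell$ with $\C$. A \emph{curve} $C$ is smooth, projective and connected over $k$, of genus $g_C$. A \emph{local system} $W$ on $C$ is a lisse $\overline\Q_\ell$-sheaf on a dense open set, with inclusion $j$. We put $h^1(W):=\dim H^1(C,j_\star W)$. An irreducible local system is \emph{primitive} if it is not a direct image from a cover of degree $>1$.

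An irreducible local system $\sF$ on $\PP^1$ has index of rigidity $2-h^1(\End\sF)$, and is \emph{rigid} if $h^1(\End\sF)=0$. By \cite[3.0.2]{Ka-RLS}, Fourier transform preserves this index, for irreducible middle extensions on $\A^1$ other than the $\sL_{\psi(ax)}$. In particular, Fourier transforms of such sheaves of rank one are rigid.

A \emph{projective local system} $U$ of rank $m$ is a continuous homomorphism from the fundamental group of a dense open set to $\PGL_m(\overline\Q_\ell)$. Its \emph{group} is the Zariski closure of the image. Note that $\End U$ is a local system. On compact subgroups of $\PGL_m$ we have the function
$$x_U(g):=|\Trace(g|U)|^2/m^2\in[0,1],$$
computed with a unitary lift of $g$. It equals $1$ only at $g=1$.

Fix a local system or projective local system on $C$ with reductive group $G$, and a maximal compact subgroup $K<G$. For a representation $W$ of $G$, put
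\begin{equation}\label{euler}
L(\chi_W)=L_C(\chi_W):=\chi(C,j_\star W)=2\dim W^G-h^1(W),
\end{equation}
and extend $L$ linearly. If $C'\to C$ corresponds to a subgroup of finite index in $G$, then $L_{C'}(f)=L_C(\Ind f)$.

Let $v\in C$, with inertia group $I_v$ and upper ramification groups $I_v^u$. For $u>0$ the image of $I_v^u$ is finite. We write $E_H$ for the average over a finite group $H$, or over the finite image of $H$.

We also attach an average to $I_v$ itself. Let $\gamma=\gamma_s\gamma_u\in G$ be the image of a lift of a generator of tame inertia. Let $S$ be the Zariski closure of the group generated by $\gamma_s$ and wild inertia, and let $S_c$ be a compact form of $S$. The element $\gamma_u$ lies in the reductive centralizer of $S$. So the Jacobson--Morozov theorem provides a map from $\SL_2$ to this centralizer, trivial if $\gamma_u=1$. Let $\omega(\theta)$ be the image of $\mathrm{diag}(e^{i\theta},e^{-i\theta})$. After conjugation, $\Gamma_v:=S_c\,\omega(\mathbb R)$ lies in $K$. Define a probability measure on $\Gamma_v$ by
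$$E_v(f):=\int_{S_c}\int_{-\pi}^{\pi}f(g\,\omega(\theta))\,(1+\cos\theta)\,\frac{d\theta}{2\pi}\,dg.$$
Each irreducible representation of $\SL_2$ has exactly one weight equal to $0$ or $1$. Hence $E_v(\chi_W)=\dim W^{I_v}$.

Let $\nu_v$ be the restriction to $K\smallsetminus\{1\}$ of the measure $E_v+\int_0^\infty E_{I_v^u}\,du$. Put
$$\nu:=\sum_v\nu_v,\qquad a_v:=\nu_v(1),\qquad a:=2g_C-2+\sum_va_v,$$
where $\nu_v(1)$ is the total mass of $\nu_v$. Since $\Swan_v(W)=\int_0^\infty\operatorname{codim}W^{I_v^u}du$, the Grothendieck--Ogg--Shafarevich formula reads
\begin{equation}\label{GOS}
L(f)=\nu(f)-a\,f(1).
\end{equation}
We use this to define $L$ on all bounded Borel class functions. As $\nu$ is positive,
\begin{equation}\label{mono}
f\le f'\ \text{ and }\ f(1)=f'(1)\quad\Longrightarrow\quad L(f)\le L(f').
\end{equation}

Most of our proofs argue with a sequence of counterexamples, along which $k$, $p$ and $\ell$ may vary. The symbols $O$, $o$ and $\ll$ refer to this sequence, and $X\ll Y$ means $X=O(Y)$. We pass to subsequences without comment.

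\section{The candidate groups}

By a \emph{classical group} we mean $\SL_m$, $\Sp_m$ or $\SO_m$. Its natural representation has dimension $m$.

\begin{thm}\label{main}
For each $h\ge0$ there is an integer $n_0(h)$, independent of $k$, $p$ and $\ell$, with the following property. Let $\sF$ be a primitive irreducible local system on $\PP^1$ of rank $n\ge n_0(h)$, with $h^1(\End\sF)\le h$. Suppose that its monodromy group is infinite modulo scalars. Then the identity component of the derived group acts by a multiple of one of the following.
\begin{itemize}
\item[(1)] A classical group in its natural representation $U$.
\item[(2)] A classical group in a nontrivial irreducible constituent of $U\otimes U$ or of $U\otimes U^\vee$.
\item[(3)] A product of two classical groups in $U_1\otimes U_2$.
\end{itemize}
Moreover, the dimensions of $U$, $U_1$ and $U_2$ tend to infinity with $n$.
\end{thm}

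\begin{thm}\label{examples}
For every $p$ there are infinitely many $m$ for which $\SL_m$ in $\Sym^2U$, and $\SL_m$ in $\Lambda^2U$, occur as the connected monodromy of rigid local systems lisse on $\A^1$. For odd $p$, so do $\SL_m$ in its adjoint representation and $\SL_m\times\SL_m$ in $U_1\otimes U_2$.
\end{thm}

\begin{rmk}
Primitivity is not a real restriction. Any irreducible $\sF$ is the direct image of a primitive $\sF'$ on a curve $C$, and $2g_C\le h^1(\End\sF')\le h^1(\End\sF)$. So if $\sF$ is rigid, then $C=\PP^1$ and $\sF'$ is rigid. In particular, Theorem \ref{main} applies to the families $\sum_x\chi(g(x))\psi(f(x)+tx)$, for arbitrary rational functions $f$ and $g$.
\end{rmk}

\begin{rmk}
We do not compute $n_0(h)$, and we do not classify the finite groups. We also do not know whether symplectic or orthogonal groups occur in (2) and (3) for rigid local systems of arbitrarily large rank.
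\end{rmk}

\section{Basic facts about the groups $\Gamma_v$}

In this section $U$ is a projective local system of rank $m\ge2$ with reductive group $G$, and $x:=x_U$. The function $\delta(g):=\sqrt{1-x(g)}$ is the sine of the angle between the lines $\C g$ and $\C\cdot 1$ in $\End U$. Hence $\delta(gg')\le\delta(g)+\delta(g')$.

\begin{lem}\label{ball}
Let $(\Gamma,E)$ be $(\Gamma_v,E_v)$, or $(H,E_H)$ with $H<K$ finite.
\begin{itemize}
\item[(1)] Suppose that $\rho\le1/(4\sqrt m)$ and that some $g\ne1$ in $\Gamma$ has $\delta(g)\le\rho$. Then $E(\delta\le\rho)\le2E(\rho\le\delta\le4\rho)$.
\item[(2)] We have $E(x^2)-1/|\Gamma|\ll m\,E(x^2(1-x))$, with an absolute constant.
\end{itemize}
\end{lem}

\begin{proof}
On a nontrivial closed monothetic subgroup, the mean of $1-x$ is at least $2(m-1)/m^2\ge1/m$. So such a subgroup has an element with $\delta\ge1/\sqrt m$. Put $B:=\{\delta\le\rho\}\subset\Gamma$.

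If $E$ is Haar measure, some power $g'$ of $g$ has $2\rho\le\delta(g')\le3\rho$. Then $\rho\le\delta\le4\rho$ on $g'B$, and (1) follows.

Otherwise $\omega$ is nontrivial. We may then choose $g'=\omega(\theta_0)$ with $\delta(g')=2\rho$ and $|\theta_0|\le\pi/2$. The sum of the values of $1+\cos$ at $\theta\pm\theta_0$ is at least $1+\cos\theta$. Therefore $E(g'B)+E(g'^{-1}B)\ge E(B)$, and (1) follows again.

For (2), take $\rho=1/(4\sqrt m)$. Off $B$ we have $x^2\le16m\,x^2(1-x)$. If $B\ne\{1\}$, then $E(B)\ll mE(x^2(1-x))$ by (1).
\end{proof}

\begin{lem}\label{area}
If $\Gamma_v$ is finite, then $|\Gamma_v|a_v\in\Z$. In this case $a_v=1-1/|\Gamma_v|$ if $v$ is tame, and $a_v\ge1$ if $v$ is wild. If all the $\Gamma_v$ are finite and $G^0$ is nonabelian, then $a>0$.
\end{lem}

\begin{proof}
The number $|\Gamma_v|a_v$ is the exponent of the different \cite[Ch.~IV]{Se}, which gives the local assertions. The $\ell$-adic image of the fundamental group has a torsion free open normal subgroup. On the corresponding cover $C'\to C$, the system $U$ is everywhere unramified, and $2g_{C'}-2=a\deg(C'/C)$. If $a\le0$, then $\pi_1(C')$ is abelian, and hence so is $G^0$.
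\end{proof}

\section{Basic facts about representations of inertia}\label{inertia}

Let $I$ be the absolute Galois group of $F=k((t))$, and let $P$ be its wild inertia subgroup. Let $\sigma$ be an irreducible representation of $I$. After a twist, $\sigma$ has finite image. Write $\sigma=\Ind_{I'}^I\sigma'$ with $\sigma'$ primitive, and write $I'=P'\rtimes\Theta$ with $P'=P\cap I'$. Put $d:=[I:P\Theta]$. Then $\sigma'|P'$ is irreducible, and $\sigma|P$ is a sum of $d$ distinct conjugate irreducibles of $p$-power dimension.

We recall the structure of $\sigma'$, cf.\ \cite{Ko}. Every abelian normal subgroup of $\sigma'(I')$ is scalar. So $\sigma'(P')$ has class at most two. Its quotient by scalars is a symplectic group of order $(\dim\sigma')^2$ with no nonzero $\Theta$-stable isotropic subgroup. This quotient is therefore an orthogonal sum of irreducible $\F_p[\Theta]$-modules, of orders $q_j^2$, on which $\Theta$ acts through groups of order dividing $q_j+1$. As a representation of $P'$, $\End\sigma'$ is the regular representation of this quotient.

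Consequently there is a chain of $\Theta$-stable subgroups
$$P=P_0\rhd P_1\rhd\dots\rhd P_{l'}=P'\rhd\dots\rhd P_l,$$
where $P_l$ consists of the elements of $P'$ which are scalar in $\sigma'$, and each $R_i:=P_{i-1}/P_i$ is an irreducible $\F_p[\Theta]$-module. For $i>l'$, the module $R_i$ is self dual. Put $r_i:=|R_i|$ and $I_i:=P_i\Theta$, and let $F_i$ be the fixed field of $I_i$. In this section, bars denote images in $\PGL(\sigma)$.

\begin{lem}\label{chain}
The following statements hold.
\begin{itemize}
\item[(1)] $\C[I/I_i]$ embeds in $\End\sigma$ as a representation of $P$, and, for $i\le l'$, as a representation of $I$.
\item[(2)] If $g\in P$ has nonzero trace in $\sigma$, then $g$ fixes at least $r_i$ points of $I/I_i$, for each $i\ge1$.
\item[(3)] $[\bar I:\bar P]\le2^l\dim\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
For (1), use $\Ind_{I'}^I\End\sigma'\subset\End\sigma$. In (2), some conjugate of $g$ lies in $P'$ and has nonzero trace in $\sigma'$, so it lies in $P_l$. Thus $g$ fixes a point of $I/I_i$. As $P_i\lhd P_{i-1}$, it fixes the whole fibre over $I/I_{i-1}$ through that point.

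For (3), suppose that $c\in\Theta$ acts trivially on every $R_i$. By coprime action, $c$ is scalar in $\sigma'$, and its centralizer in $P$ is transitive on $P/P'$. Also $c$ lies in a procyclic complement to $P$ in $I$. So its centralizer in $I$ is transitive on $I/I'$, and $c$ is scalar in $\sigma$. Hence $[\bar I:\bar P]\le d\prod_{i\le l'}r_i\prod_j(q_j+1)$.
\end{proof}

The digit sums in the next proof are modelled on those in Stickelberger's theorem and in Kubert's $V$-function, cf.\ \cite{KT2}.

\begin{prop}\label{digits}
There is no sequence of representations $\sigma$ and real numbers $u_*\ge0$ such that $d$ and $l$ are bounded, $r:=\max_ir_i\to\infty$, and the following hold.
\begin{itemize}
\item[(a)] $\bar I^u=1$ for some $u\ll1/r$.
\item[(b)] $\int_0^{u_*}\dim(\End\sigma)^{I^u}du\ll1/r$.
\item[(c)] The group $H:=\bigcup_{u>u_*}\bar I^u$ satisfies $[H,\bar P,\dots,\bar P]=1$, with boundedly many terms.
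\end{itemize}
\end{prop}

\begin{proof}
The fundamental characters identify $\Hom(\Theta,\overline\F_p^\times)$ with $\Z_{(p)}/\Z$. So a finite $\F_p[\Theta]$-module has a set of \emph{weights} in $\Z_{(p)}/\Z$, stable under multiplication by $p$. By Artin--Schreier theory, the slopes over $F_i$ of the elements of $\Hom(P_i,\F_p)$ lie in $\Z_{(p)}$. With a suitable choice of sign, the graded piece of slope $u$ has weights $p^bu$, $b\in\Z$. [Changing $i$ changes the fundamental characters only by a power of $p$.]

Put $X_i:=\Hom(\bar P_i,\F_p)$ and $Y_i:=\Hom(R_i,\F_p)\subset X_{i-1}$. Since $Y_i$ is irreducible, it has a single slope $u_i$ over $F_{i-1}$, and $(r_i-1)u_i\in\Z$. In particular $u_i\ge1/r$.

\smallskip
(i) \emph{A bounded power of the augmentation ideal of $\F_p[R_i]$ kills $X_i$.}

By (c), a bounded power of this ideal carries $X_i$ to characters trivial on $H\cap\bar P_i$. The slope over $F_i$ of such a character is at most the value at $u_*$ of the Herbrand function of $F_i/F$, which is
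$$\int_0^{u_*}[I:I_iI^u]\,du.$$
This is $O(1/r)$, by (b) and Lemma \ref{chain}(1). Now let $f$ lie in the maximal tame extension of $F_i$, and let $g\in R_i$. Then $\ord_{F_i}(gf-f)\ge\ord_{F_i}(f)+u_i$. So each further application of the ideal lowers slopes by at least $1/r$, and (i) follows.

\smallskip
(ii) \emph{Every weight of $X_i$ has the form $p^bu+w$, where $u\in\Z_{(p)}$, $0<u\ll1/r$, and $w$ is a sum of boundedly many weights of $Y_1,\dots,Y_i$.}

For $i=0$ this follows from (a). For $i>0$, by (i), $X_i$ has a filtration whose layers embed in $Y_i^{\otimes j}\otimes X_i^{R_i}$ with $j$ bounded. We have the exact sequence
$$X_{i-1}\to X_i^{R_i}\to H^2(R_i,\F_p).$$
Each weight of the last term is a sum of one or two weights of $Y_i\subset X_{i-1}$. So (ii) follows by induction.

\smallskip
(iii) \emph{The class $-u_l$ is a weight of $X_{l-1}$ or of $X_l$.}

If $l>l'$, this holds because $Y_l$ is self dual. If $l=l'$, then $\sigma'$ is a character, and its restriction $\theta$ to $P_l$ is $\Theta$-invariant. The map $g\mapsto\theta^g/\theta$ is a $\Theta$-equivariant cocycle $R_l\to\Hom(\bar P_l,\C^\times)$. It is nonzero, since $\Ind_{P_l}^{P_{l-1}}\theta$ is irreducible. Project to a simple quotient of the $R_l\rtimes\Theta$-module generated by its values. There $R_l$ acts trivially, so the cocycle becomes an isomorphism. Thus $R_l$ is a composition factor of $\Hom(\bar P_l,\C^\times)$, and hence of its $p$-torsion $X_l$.

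\smallskip
(iv) We may assume that each $r_i=p^{f_i}$ is either constant or tends to infinity. Let $\mu$ be the product of the $r_i-1$ of the first kind. Let $f$ be the least $f_i$ of the second kind, so that $f(p-1)\to\infty$. Writing $\{\cdot\}$ for the fractional part, define
$$\|w\|:=(p-1)\max_{b}\sum_{j=0}^{f-1}\{p^{b+j}w\}\qquad(w\in\Z_{(p)}/\Z).$$
This function is subadditive and invariant under multiplication by $p$.

We show by induction on $i$ that $\|\mu u_i\|=O(1)$. If $r_i$ is constant, then $\mu u_i=0$. Otherwise, (ii) applied to $Y_i\subset X_{i-1}$ gives an integer $b$ with
$$w:=p^{-b}\mu u_i=\mu u+w',\qquad 0<u\ll1/r,\quad\|w'\|=O(1).$$
The sequence $\{p^jw\}$ has period $f_i\ge f$, and $\{p^jw\}\le p^j\mu u+\{p^jw'\}$ for $j\ge0$. Modulo $f_i$, an interval of length $f$ is a union of at most two intervals in $[0,f_i)$. Hence $\|w\|\le(r_i-1)\mu u+2\|w'\|=O(1)$.

Finally, (ii) and (iii) give a relation $\mu u+w'=0$ in $\Z_{(p)}/\Z$, with $0<u\ll1/r$ and $\|w'\|=O(1)$. Since $0<\mu u<1$, we have $\{p^j\mu u\}+\{p^jw'\}=1$ for all $j$. Summing over $0\le j<f$ gives
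$$f(p-1)\le(p^f-1)\mu u+\|w'\|=O(1),$$
a contradiction.
\end{proof}

\section{The third tensor power of $\End U$}

\begin{thm}\label{third}
For every $M>0$ there is an integer $m_0$ with the following property. Let $U$ be a projective local system of rank $m\ge m_0$ on a curve, such that the identity component of its group is the image of $\SL_m$, $\Sp_m$ or $\SO_m$. Then
$$L(x_U^3)<-M/m^4.$$
In particular, $h^1((\End U)^{\otimes3})>Mm^2$.
\end{thm}

\begin{proof}
Take a sequence of counterexamples with $m\to\infty$, and put $x:=x_U$. By \eqref{euler} and \eqref{mono},
$$-M/m^4\le L(x^3)\le L(x^2)\le L(x)\le2/m^2,\qquad L(x^2)\le6/m^4.$$
So the integer $T:=m^2L(x)$ lies in $\{0,1,2\}$, and $L(x^2)=O(m^{-4})$. By \eqref{GOS},
\begin{align}
\nu(1-x^2)&=2-2g_C+O(m^{-4}),\label{m0}\\
m^2\nu(x(1-x))&=T+O(m^{-2}),\label{m1}\\
m^4\nu(x^2(1-x))&=O(1).\label{m2}
\end{align}
The number $m^2\nu(1-x)$ is an integer. So if $g_C>0$, then \eqref{m0} forces $g_C=1$ and $U$ unramified, which is impossible. Thus $C=\PP^1$.

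Put $s_v:=E_v(x^2)$. By Lemma \ref{ball} and \eqref{m2},
\begin{equation}\label{sv}
s_v=1/|\Gamma_v|+O(m^{-3}).
\end{equation}
Hence each ramified point contributes at least $1/2-o(1)$ to \eqref{m0}, and there are at most four such points. We may assume that each of them is either \emph{shallow}, meaning $m^3s_v\to\infty$, or \emph{deep}, meaning $s_v=O(m^{-3})$.

\medskip
\emph{Step 1. Shallow points.} If $v$ is shallow, then \eqref{sv} shows that $|\Gamma_v|=o(m^3)$ and that $x=o(1)$ on $\Gamma_v\smallsetminus\{1\}$. By \eqref{m2}, we get $\nu_v(x^2)=O(m^{-4})$.

A tame point has $E_v(x)\ge1/m$, so it is shallow. Its group $\Gamma_v$ is cyclic, of some order $N$ prime to $p$. Let $n_1,\dots,n_N$ be the multiplicities of the eigenvalues of a generator. Then
$$m^2\nu_v(x(1-x))=T_0+O(m^{-2}),\qquad T_0:=\sum_i n_i^2-m^2/N.$$
Since $m-m^2/N\le T_0\le3$, we have $N\ll m$. If $b$ is the remainder of $m$ modulo $N$, then $T_0-b(N-b)/N$ is a nonnegative even integer. Therefore:
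\begin{equation}\label{tame}
\begin{gathered}
\text{if $T_0<1$, or if $T_0<3/2$ and $N\to\infty$, then}\\
\text{either $T_0=0$ and $N\mid m$, or $T_0=1-1/N$.}
\end{gathered}
\end{equation}

Suppose that all points are shallow. Then $a=\nu(x^2)-L(x^2)=O(m^{-4})$, while $a=\sum a_v-2>0$ by Lemma \ref{area}. If all points are tame, then $a\ge1/42$. If there are two wild points, or one wild and two tame points, then $a\ge1/|\Gamma_v|$ for some wild $v$. If there is one wild point $v$ and at most one tame point, of order $N$, then $a\ge1/(N|\Gamma_v|)$. No other configuration has $a=o(1)$. In each case $m^4a\to\infty$, a contradiction.

\medskip
\emph{Step 2. The deep point.} So there is a deep point, which we call $\infty$. It is wild. Write $I$, $P$, $\Gamma$, $s$ for the objects attached to it. For a finite subgroup $H<K$ put
$$D(H):=m^2E_H(x)=\dim(\End U)^H,$$
$$A(H):=m^2E_H(x(1-x)),\qquad B(H):=m^4E_H(x^2(1-x)).$$
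By Lemma \ref{ball},
\begin{equation}\label{DAB}
D(H)-m^2/|H|\ll A(H)+B(H)/m.
\end{equation}
Let $H_u$ be the image of $I^u$ in $K$. By \eqref{m2}, $\int_0^\infty B(H_u)\,du=O(1)$. Put
$$Z:=\dim(\End U)^I,\qquad\tau:=\int_0^\infty A(H_u)\,du,\qquad\lambda:=\int_0^\infty E_{H_u}(1-x^2)\,du.$$

We have $\nu_\infty(1-x^2)=1-s+\lambda$, and $\lambda\ge\Swan_\infty(\End U)/m^2\ge m^{-2}$. By \eqref{m0} and Lemma \ref{area}, there is at most one other ramified point, and it is tame. Let $N$ and $T_0$ be its invariants, with $N=1$ and $T_0=0$ if there is no such point. Now \eqref{m0} and \eqref{m1} become
\begin{align}
\lambda&=1/N+O(m^{-3}),\label{lam}\\
Z+\tau+T_0&=T+m^2s+O(m^{-2}).\label{balance}
\end{align}
In particular $1\le Z\le T\le2$.

As $I$ has cohomological dimension one, $U|I$ lifts to a linear representation. Since $Z\le2$, it is irreducible, or a sum of two distinct irreducibles, or the tensor product of an irreducible with a unipotent Jordan block of size two.

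\medskip
\emph{Step 3. Every $I$-subrepresentation $Y\subset\End U$ with finite image and of dimension $O(m)$ has bounded length.}

Put $e:=\dim\End_I(Y)$. Write $x=x(1-x)+x^2$. By Cauchy--Schwarz and \eqref{m2},
$$e\le\dim\Hom_I(Y,\End U)=m^2E_\infty(\overline{\chi_Y}\,x)\ll\sqrt e+m^2s\dim Y.$$
So $e=O(1)$, as claimed.

Let $\sigma$ be an irreducible constituent of $U|I$, and use the notation of \S\ref{inertia}. Taking $Y=(\End\sigma)^P$ bounds $d$. Taking $Y=\C[I/I_{l'}]$ bounds $l'$. For each $j$, the representation $\End\sigma'$ has a subrepresentation of dimension at most $q_j+1$, spanned by a $\Theta$-orbit in the $j$th symplectic summand. Inducing the sum of these gives a $Y$ of dimension at most $2m$, and this bounds $l-l'$. Thus $d$ and $l$ are bounded.

We record one consequence. For $H=H_u$ put
$$D_\sigma(H):=\dim(\End\sigma)^H,\qquad\pi_\sigma(H):=\frac{(\dim\sigma)^2}{|H|\,D_\sigma(H)}.$$
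By Clifford's theorem, $|H|\pi_\sigma(H)$ is the sum of the squares of the degrees of the distinct constituents of $\sigma|I^u$. These constituents fall into at most $d$ orbits under $P$, all of the same size. So $\pi_\sigma(H)$ is a power of $p$ times an integer $\le d$, and
\begin{equation}\label{gap}
\pi_\sigma(H)<1\quad\Longrightarrow\quad\pi_\sigma(H)\le d/(d+1).
\end{equation}

\medskip
\emph{Step 4. Every constituent of $U|I$ has dimension $\gg m$.}

If not, then $U|I=\sigma_1\oplus\sigma_2$, with dimensions $m_1\sim m$ and $m_2=o(m)$. Here $Z=2$, so $\tau=O(1/m)$ by \eqref{balance}. Let $u'\ge0$ be the supremum of the $u$ with $\Hom_{I^u}(\sigma_1,\sigma_2)=0$.

For $0<u<u'$, the two sets of constituents are disjoint, so $\pi_{\sigma_1}(H_u)<1$. By \eqref{gap} and \eqref{DAB},
$$D_{\sigma_1}(H_u)\ll D(H_u)-m^2/|H_u|\ll A(H_u)+B(H_u)/m.$$
For $u>u'$, the characters of $\sigma_1$ and $\sigma_2$ are proportional on $I^u$, by Clifford's theorem. Hence
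$$\frac{m_1}{m_2}\Swan(\Hom(\sigma_2,\sigma_1))-\Swan(\End\sigma_1)=\int_0^{u'}D_{\sigma_1}(H_u)\,du=O(1/m).$$
Each $m_i$ is a bounded multiple of a power of $p$, so the left side has bounded denominator. It therefore vanishes, and $u'=0$. But then the multiplicity free representations $\sigma_1|P$ and $\sigma_2|P$ have the same constituents. So $m_1=m_2$, a contradiction.

\medskip
\emph{Step 5. We may assume that one of the following holds:}
$$\text{(I)}\quad N\gg m;\qquad\qquad\text{(II)}\quad s=o(m^{-3})\ \text{ and }\ \tau\gg1/m.$$

Suppose first that $s=o(m^{-3})$. For each constituent $\sigma$, the mean of $x_\sigma^2$ on $I$ is $O(s)$, by Step 4. By Lemma \ref{chain}(3), its mean on $P$ is $O(ms)=o(m^{-2})$. By the same lemma, there is a constant $c>0$ such that $I^u$ and $P$ have the same image in $\PGL(\sigma)$ for $0<u\le c/m$. For these $u$ we get $E_{H_u}(x^2)=o(m^{-2})$, and so $A(H_u)\ge1-o(1)$. This gives (II).

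Suppose instead that $s\gg m^{-3}$. If $U|I$ had a Jordan block of size two, then $x=x_\sigma\cos^2\theta$ on $\Gamma$. This would give $s\ll E_\infty(x^2(1-x))\ll m^{-4}$. So $E_\infty$ is Haar measure on $\Gamma$.

By \eqref{m2}, if $\rho$ is a large constant multiple of $m^{-1/2}$, then the ball $\{\delta\le\rho\}$ in $\Gamma$ has measure at least $s/2$. Let $g\in\Gamma$ with $2\rho\le\delta(g)\le1/2$. On the translate of the ball by $g$ we have $x^2(1-x)\gg\delta(g)^2$, so \eqref{m2} gives $\delta(g)^2\ll1/m$. Thus $\delta\ll m^{-1/2}$ on $\Gamma':=\{\delta\le1/2\}$, and so $\Gamma'$ is a normal subgroup of $\Gamma$.

We have $\dim(\End U)^{\Gamma'}\ge m^2-O(m)$. Hence $\Gamma'$ acts by scalars on an $I$-stable subspace of bounded codimension. By Step 4, $\Gamma'=1$. Therefore $|\Gamma|\ll m^3$, and $x\le3/4$ on $\Gamma\smallsetminus\{1\}$. As in Step 1, we get $1/(N|\Gamma|)\le a\ll m^{-4}$. This gives (I).

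\medskip
\emph{Step 6. We have $Z=1$ and $T=2$.}

Otherwise $Z=T$, and \eqref{balance} gives $\tau+T_0=m^2s+O(m^{-2})$. This excludes (II). It also gives $N\mid m$, by \eqref{tame}. In case (I), the $p$-part of $m$ is then bounded. But by Steps 3 and 4, the dimension of each constituent of $U|I$ has $p$-part $\gg m$. This is a contradiction.

\medskip
\emph{Step 7. Conclusion.} Now $\sigma:=U|I$ is irreducible, and
\begin{equation}\label{last}
\tau+T_0=1+m^2s+O(m^{-2}).
\end{equation}
We check the hypotheses of Proposition \ref{digits}. Since $d$ and $l$ are bounded, $r=\max r_i\to\infty$. Call $H$ \emph{regular} if $x$ vanishes on $H\smallsetminus\{1\}$; for $H=H_u$ this means $\pi_\sigma(H)=1$. Let $u_*\ge0$ be least such that $H_u$ is regular for all $u>u_*$.

Let $H=H_u$ with $0<u<u_*$. By \eqref{gap} and \eqref{DAB}, $D(H)\ll A(H)+B(H)/m$. By Lemma \ref{chain}(1), $H$ has at most $D(H)$ orbits on each $I/I_i$. So by Lemma \ref{chain}(2), the proportion of elements of $H$ at which $x\ne0$ is at most $D(H)/r$. Cauchy--Schwarz then gives $A(H)^2\le B(H)D(H)/r$. Combining the two inequalities,
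$$D(H)\ll B(H)\Bigl(\frac1r+\frac1m\Bigr),\qquad A(H)\ll B(H)\Bigl(\frac1r+\frac1{\sqrt{rm}}\Bigr).$$
As $A$ vanishes on regular groups, integration gives
\begin{equation}\label{short}
\int_0^{u_*}D(H_u)\,du\ll\frac1r+\frac1m,\qquad\tau\ll\frac1r+\frac1{\sqrt{rm}}.
\end{equation}

In particular $T_0\to1$, by \eqref{last}. In case (I) we have $N\to\infty$, and in case (II) we have $T_0<1$. In both cases \eqref{tame} gives $T_0=1-1/N$. Then \eqref{last} gives $\tau\gg1/N\gg1/m$. By \eqref{short} it follows first that $r\ll m$, and then that $1/N\ll1/r$. Hypothesis (b) now follows from \eqref{short}.

If $H_u\ne1$, then $D(H_u)\le m^2/2$ by Clifford's theorem. So $H_u=1$ for $u>2\lambda$, and (a) follows from \eqref{lam}.

Finally, let $H=\bigcup_{u>u_*}H_u$, a regular group. Let $J$ run over a $\Gamma$-chief series of $H$. The span of $J$ in $\End U$ is $I$-stable of dimension $|J|$, and $(\End U)^J$ is $I$-stable of dimension $m^2/|J|$. Apply Step 3 to the first space when $|J|\le m$, and to the second when $|J|>m$. It follows that the series has bounded length. As $P$ centralizes each chief factor, (c) holds.

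This contradicts Proposition \ref{digits}.
\end{proof}

\section{Simple groups of bounded dimension}

In this section $V$ is a projective local system of rank $n$ on a curve. We assume that the identity component $G^0$ of its group is simple and irreducible. Then $G\subset\Aut(\mathfrak g)$, where $\mathfrak g$ is the Lie algebra of $G$.

\begin{lem}\label{small}
There is an integer $J$, depending only on $n$, with $L(x_V^J)<0$.
\end{lem}

\begin{proof}
There are finitely many possibilities for $G$ up to conjugacy. The constants below depend only on $n$. Suppose $L(x_V^J)\ge0$, and let $16n\le j\le J/2$. Then
$$\nu(x_V^j(1-x_V^j))=L(x_V^j)-L(x_V^{2j})\le2\int_Kx_V^j\ll j^{-\dim(G)/2}.$$
The identity component of $\Gamma_v$ is a torus. So, as in Jordan's theorem, the elements of $\Gamma_v$ in a fixed small neighbourhood of $1$ commute. They generate a subgroup of bounded index, contained in a torus of $K$. With $\rho=j^{-1/2}$, the pigeonhole principle gives $E_v(\delta\le\rho)\gg j^{-\operatorname{rank}(G)/2}$.

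On $\{\rho\le\delta\le4\rho\}$ we have $x_V^j(1-x_V^j)\gg1$. So for a suitable $j=j(n)$, Lemma \ref{ball}(1) shows that $\delta>\rho$ on each $\Gamma_v\smallsetminus\{1\}$. Thus the $\Gamma_v$ have bounded order, and $a\gg1$ by Lemma \ref{area}. Now \eqref{GOS} gives
$$L(x_V^J)\le(a+2)(1-1/j)^J-a,$$
which is negative once $J$ is large in terms of $n$.
\end{proof}

\begin{lem}\label{large}
If $\mathfrak g$ is fixed and $n\to\infty$, then $h^1(\End V)\gg n^2$.
\end{lem}

\begin{proof}
We first recall, following \cite{Ra}, why $x_V\to0$ uniformly on compact subsets of $K\smallsetminus\{1\}$. For $g\ne1$, let $\mu_g$ be the distribution of $(g_1gg_1^{-1})(g_2g^{-1}g_2^{-1})$, with $g_1,g_2$ Haar distributed. We view it on the simply connected cover of $K^0$. It acts on $V$ by the scalar $x_V(g)$. Since $\mathfrak g$ is simple, the map defining some convolution power $\mu_g^{*e}$ is a submersion almost everywhere. So for each $\epsilon>0$ and all $g'$ near $g$, the measure $\mu_{g'}^{*e}$ is within $\epsilon$ of a measure of uniformly bounded density. Hence $x_V(g')^e\le\epsilon+O(1/n)$.

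Put $y:=x_{\mathfrak g}^J$, with $J$ given by Lemma \ref{small} for the adjoint representation. By integrality, $L(y)\le-\eta$, where $\eta:=(\dim\mathfrak g)^{-2J}$. Put $\epsilon:=\eta/4$, and fix a small ball of radius $\rho$ about $1$ in $K$. For large $n$, we have $x_V\le\epsilon$ outside this ball.

An element $g$ at distance $0<t<\rho$ from $1$ has a power, of exponent at most $2\rho/t$, outside the ball. By subadditivity of $\sqrt{1-x_V}$,
$$1-x_V(g)\ge(1-\epsilon)t^2/(4\rho^2)\ge(1-\epsilon)(1-y(g)),$$
provided that $\rho$ was chosen small enough. So $x_V\le\epsilon+(1-\epsilon)y$ on all of $K$. By \eqref{mono}, $L(x_V)\le-\eta/4$.
\end{proof}

\section{Identifying the group}

An irreducible representation $W$ of a classical Lie algebra has \emph{degree} $e$ if $e$ is the least value of $b+b'$ for which $W$ occurs in $U^{\otimes b}\otimes(U^\vee)^{\otimes b'}$. If there is no such value, the degree is infinite.

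\begin{lem}\label{char}
Let $W$ have fixed degree $e$, and let $m=\dim U\to\infty$. Then $\dim W\asymp m^e$. On the compact unitary, symplectic or full orthogonal group, with $x=x_U$, we have
$$\sqrt{x_W}=x^{e/2}+O\Bigl(\frac{1-x}m\Bigr),\qquad\sqrt{x_W}\ll\sum_{f=0}^ex^{f/2}m^{-\lceil(e-f)/2\rceil}.$$
If $W$ is a self dual representation of $\SL_m$, then $x_W\ll m^{-e}$ on the outer component of the compact form of $\Aut(\mathfrak{sl}_m)$.
\end{lem}

\begin{proof}
The character of $W$ is a polynomial in the power sums $\Trace(g^j|U)$, $j\ne0$, with coefficients independent of $m$ \cite{KoT,Koi}. In each monomial the $|j|$ add up to at most $e$, and exactly one monomial has $e$ factors. A monomial in which exactly $f$ factors have $|j|=1$ has at most $f+\lfloor(e-f)/2\rfloor$ factors. This gives the dimension and the second estimate.

For the first estimate, multiply $g$ by a scalar so that its trace is nonnegative. Then $\Trace(g^j|U)/m=1+O(1-x)$ for each fixed $j$. Express the normalized character in terms of these normalized power sums. The coefficients add up to $1$, and all but the leading one are $O(1/m)$. The estimate follows.

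An outer element is conjugate to one which permutes the weight spaces by the diagram automorphism. There are $O(m^j)$ fixed weights of $\ell^1$-norm $2j$, each of multiplicity $O(m^{e/2-j})$. So its trace is $O(m^{e/2})$.
\end{proof}

Now consider a sequence of projective local systems on curves, with groups $G$ such that $G^0$ is semisimple. Let $\Omega$ be a $G$-stable set of boundedly many simple factors $G_i$ of $G^0$. Suppose that these are classical, with natural representations $U_i$, and that $m:=\min_{i\in\Omega}\dim U_i\to\infty$.

Let $G'_i<G$ consist of the elements which normalize $G_i$ and act on it through $\PGL(U_i)$. Put $G':=\bigcap_{i\in\Omega}G_i'$. Let $\xi_i$ be the function equal to $x_{U_i}$ on $K\cap G'_i$ and to $0$ elsewhere. Put $y:=\sum c_i\xi_i$, where the $c_i\gg1$ are constant on $G$-orbits and have sum $1$.

\begin{lem}\label{criterion}
There is no sequence of real class functions $w$ on $K$ with $w(1)=1$ and $L(w)\ge-O(m^{-4})$ such that
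\begin{itemize}
\item[(a)] $w\le O(y^3+y/m^2+m^{-4})$ on $K$, and
\item[(b)] $w\le y^3+O((1-y)/m)$ on $K\cap G'$, and $w\le o(1)$ off $G'$.
\end{itemize}
\end{lem}

\begin{proof}
Use (a) where $y$ is less than a small constant, and (b) elsewhere. We obtain, for some constant $c$,
\begin{equation}\label{dom}
w\le\tfrac12(y^2+y^3)+c(1-y)(y/m^2+m^{-4}).
\end{equation}
Let $C_i'$ be the cover corresponding to $G_i'$. For $j=1,2,3$, convexity gives $y^j\le\sum c_i\xi_i^j$. The value of $L$ on the right side is a combination of the numbers $L_{C_i'}(x_{U_i}^j)$, with positive coefficients $\asymp1$. By \eqref{euler}, each of these numbers is at most $O(m^{-2j})$. Hence
$$L(y^2)\le O(m^{-4}),\qquad L(y(1-y))\le O(m^{-2})-L(y^3),$$
and also $L(1-y)\le2-L(y^3)$. Applying $L$ to \eqref{dom} now gives $L(y^3)\ge-O(m^{-4})$. It follows that $L_{C_i'}(x_{U_i}^3)\ge-O(m^{-4})$ for every $i$. For an index $i$ with $\dim U_i=m$, this contradicts Theorem \ref{third}.
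\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence of local systems as in the theorem, with $n\to\infty$. Let $V$ be the monodromy representation, and let $G\subset\PGL(V)$ be its projective group. By primitivity, $V$ is isotypic under the identity component. So $G^0=\prod_iG_i$ is a nonempty product of adjoint simple groups, and
$$V=\Bigl(\bigotimes_iV_i\Bigr)\otimes\Phi,$$
where $V_i$ is an irreducible projective representation of $G_i$, and $G^0$ acts trivially on $\Phi$. Put $n_i:=\dim V_i$.

Let $C_i$ be the cover corresponding to the normalizer of $G_i$. Then $V_i$ is a projective local system on $C_i$. The direct image of the traceless part $\End^0V_i$ is a summand of $\End V$, so $h^1(\End^0V_i)\le h$. By \eqref{GOS}, this also gives $2g_{C_i}-2\le h$.

For a $G$-stable set $\Omega$ of factors, let $x_\Omega$ be the function attached to $V_\Omega:=\bigotimes_{i\in\Omega}V_i$. Since $\End V_\Omega$ is a summand of $\End V$,
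\begin{equation}\label{omega}
L(x_\Omega)\ge-h/(\dim V_\Omega)^2.
\end{equation}
Moreover $x_\Omega(g)$ is a product over the cycles of $g$ on $\Omega$. A cycle of length $b$ through $i$ contributes $x_{V_i}(g^b)\,n_i^{-2(b-1)}$.

\smallskip
(i) \emph{If $n_i\to\infty$, then $G_i$ is classical, $m:=\dim U_i\to\infty$, and $V_i$ has degree at most two.}

The first two assertions follow from Lemma \ref{large}. For the third, we work on $C_i$. If $V_i$ has degree three, then $w=x_{V_i}$ contradicts Lemma \ref{criterion}, by Lemma \ref{char}. [For $\SL_m$ such a $V_i$ is not self dual, so there are no outer elements.]

Suppose that the degree is at least four, possibly infinite. Let $Y\subset\End V_i$ be the sum of the $G_i$-constituents which occur in $(\End U_i)^{\otimes3}$. The highest weight of $\End V_i$ has $\ell^1$-norm greater than $6$, so $Y\ne\End V_i$. On the other hand $1\in Y$, and the Lie algebra $\mathfrak g_i$ generates the algebra $\End V_i$. Hence $\mathfrak g_iY\not\subset Y$.

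As $\mathfrak g_iY$ is a quotient of $\mathfrak g_i\otimes Y$, it follows that $\End V_i$ has a $G_i$-constituent of degree $8$. Let $W\subset\End^0V_i$ be an irreducible local system containing such a constituent, and put $w:=\operatorname{Re}\chi_W/\dim W$. Then $L(w)\ge-O(m^{-8})$. By Lemma \ref{char}, $w$ again contradicts Lemma \ref{criterion}.

\smallskip
(ii) \emph{The orbits of $G$ on the set of factors have bounded size.}

Let $\Omega$ be an orbit, of size $\kappa$. Extend each $x_{V_i}$ by zero to $K$. Let $\epsilon_\Omega$ be the indicator function of the elements which act nontrivially on $\Omega$. Since $\epsilon_\Omega\le2(1-x_\Omega)$, \eqref{omega} gives $L(\epsilon_\Omega)=O(1)$.

Fix $j\ge1$. If $g$ has $f$ fixed points on $\Omega$, then $x_\Omega(g)$ is at most $n_i^{f-\kappa}$ times the product of the $x_{V_i}(g)$ over these fixed points. For $f\ge j$, apply the inequality of arithmetic and geometric means, together with $\kappa/f\le2^{\kappa-f}$. This gives
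$$x_\Omega\le\frac1\kappa\sum_{i\in\Omega}x_{V_i}^j+n_i^{j-\kappa}\epsilon_\Omega,\qquad\text{so}\qquad L_{C_i}(x_{V_i}^j)\ge-O(\kappa n_i^{j-\kappa}).$$
The number $L_{C_i}(x_{V_i}^j)$ lies in $n_i^{-2j}\Z$. So if $\kappa\to\infty$, it is eventually nonnegative. If $n_i$ is bounded, this contradicts Lemma \ref{small}. If $n_i\to\infty$, then by (i) and Lemma \ref{char}, the function $w=x_{V_i}^3$ on $C_i$ contradicts Lemma \ref{criterion}.

\smallskip
(iii) \emph{We have $\min_in_i\to\infty$.}

Otherwise, by (ii), there is an orbit $\Omega$ with $\dim V_\Omega$ bounded. Write $V=V_\Omega\otimes V'$. Then $V'$ is an irreducible projective representation of $G$, and $\dim V'\to\infty$. Put $x':=x_{V'}$. We have
$$-h/n^2\le L(x'x_\Omega)\le L(x')\le2/(\dim V')^2.$$
So $L(x')=o(1)$ and $L(x'(1-x_\Omega))=o(1)$. For fixed $j$ we have $x_\Omega^j\ge x'-jx'(1-x_\Omega)$, and hence $L(x_\Omega^j)\ge-o(1)$. On the other hand,
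$$x_\Omega^j\le\frac1{|\Omega|}\sum_{i\in\Omega}x_{V_i}^j+4^{-j}\epsilon_\Omega.$$
Thus $L_{C_i}(x_{V_i}^j)\ge-O(4^{-j})-o(1)$. But by Lemma \ref{small}, integrality and \eqref{mono}, we have $L_{C_i}(x_{V_i}^j)\le-n_i^{-2J}$ for all $j\ge J$. For large $j$ this is a contradiction.

\smallskip
(iv) By (i) and (iii), every $G_i$ is classical, with $\dim U_i\to\infty$, and every $V_i$ has degree $e_i\in\{1,2\}$. It remains to show that $\sum_i e_i\le2$.

If not, (ii) provides a $G$-stable set $\Omega$ of bounded size with $e:=\sum_{i\in\Omega}e_i\ge3$. We apply Lemma \ref{criterion} with $w=x_\Omega$ and $c_i=e_i/e$. The bound on $L(w)$ is \eqref{omega}. On $K\cap G'$, Lemma \ref{char} gives
$$w=\prod_{i\in\Omega}\xi_i^{e_i}+O\Bigl(\frac{1-y}m\Bigr)\le y^3+O\Bigl(\frac{1-y}m\Bigr).$$
Off $G'$ we have $w=O(m^{-2})$. So (b) holds.

For (a), consider the contributions of the cycles of an element to $w$. A fixed factor of degree one contributes $O(y)$. A fixed factor of degree two contributes $O((y+1/m)^2)$. A cycle of length $b\ge2$ through $i$ contributes $O(m^{-2e_i(b-1)})$, which is $O(m^{-e_ib})$.

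If $e\ge4$, it follows that $w\ll(y+1/m)^4$. If $e=3$, then either there is a fixed factor of degree one and $w\ll y(y+1/m)^2$, or there is a $3$-cycle and $w\ll m^{-4}$. So (a) holds in all cases, and we have the desired contradiction.
\end{proof}

\section{Exact determination of the group in the examples}

We now prove Theorem \ref{examples}. From here on, $x$ is the coordinate on $\A^1$. Let $\psi$ be a nontrivial additive character of $\F_p$, extended to finite extensions by the trace, and let $\chi_2$ be the quadratic character. We use the observation, familiar from \cite{vdGvdV}, that $(x+s)^{q+1}-x^{q+1}$ is Artin--Schreier equivalent to $(s^{1/q}+s^q)x+s^{q+1}$.

We also use the simplest case of Larsen's alternative \cite{Ka-LA}. If $\End^0U$ is irreducible, then the monodromy group of $U$ either contains $\SL(U)$ or is finite modulo scalars. [The Lie algebra of the projective group is a subrepresentation of $\End^0U$.]

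\begin{proof}[Proof of Theorem \ref{examples} for odd $p$]
Let $q\ge5$ be an odd power of $p$. For $p\ge5$ put $\sK:=\sL_{\psi(x^3)}$. For $p=3$, let $\sK$ be the Artin--Schreier--Witt sheaf of order $9$ attached to the Witt vector $(x,0)$, and note that
$$(x+s,0)=(x,0)+(s,0)+(0,x^2s+xs^2).$$
In both cases $\sK$ has Swan conductor $3$, and $\sK(x+s)\otimes\sK(x)^{-1}$ has Swan conductor $2$ for $s\ne0$. Put
$$\sM:=\sK\otimes\sL_{\psi(x^{q+1})},\qquad U:=FT_\psi(\sM),\qquad U_b(t):=U(t+b).$$
Then $U$ is lisse on $\A^1$, irreducible and rigid, of rank $q$.

The semisimple local system $U_b\otimes U^\vee$ is, up to shift, the Fourier transform of a complex whose stalk at $s$ is
$$R\Gamma_c\bigl(\A^1,\ \sM(x+s)\otimes\sM(x)^{-1}\otimes\sL_{\psi(b(x+s))}\bigr).$$
For $s\ne0$ the Swan conductor is $2$, so this stalk is a line, in degree one. For $s=0$ it vanishes if $b\ne0$, and is a line in degree two if $b=0$. Hence $\End^0U$, and $U_b\otimes U^\vee$ for $b\ne0$, are Fourier transforms of middle extensions of rank one. They are therefore irreducible and rigid.

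Suppose that the projective group of $U$ is finite. Then so is its normalizer in $\PGL_q$, which contains the arithmetic monodromy. So for every finite field $\F$ of characteristic $p$, the sum $S:=\sum_{x\in\F}\Trace(\mathrm{Frob}_x|\sM)$ has $|S|^2/\#\F$ integral. With $\ord(p)=1$, this means that $\ord S\ge\frac12[\F:\F_p]$. We show that this inequality fails.

For $p\ge7$ take $\F=\F_p$, so that $S=\sum_x\psi(x^3+x^2)$. Expand in powers of $\psi(1)-1$. The first nonzero term has exponent $j=\lceil(p-1)/3\rceil$, because the coefficient of $x^{p-1}$ in $(x^3+x^2)^j$ is $1$ or $\binom j2$. So $\ord S=j/(p-1)<1/2$.

For $p=5$ take $\F=\F_5(\sqrt2)$, and write $x=y+z\sqrt2$. Then
$$\Trace(x^3+x^{q+1})=2y^3+2y^2+2(y-2)z^2.$$
Modulo $5$, $S$ is therefore a quadratic Gauss sum times $\sum_y\chi_2(y-2)\psi(2y^3+2y^2)$. The coefficient of $y^4$ in $(y-2)^2(2y^3+2y^2)$ is nonzero modulo $5$. So $\ord S=1/2+1/4<1$.

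For $p=3$ take $\F=\F_3$. Then $S\equiv1+\zeta_9+\zeta_9^{-1}$ modulo $1-\zeta_3$, so $\ord S=1/3$.

Thus the connected monodromy of $U$ is $\SL_q$. [Its determinant has finite order, since $U$ is lisse on $\A^1$.] This gives the adjoint example. Since $U$ and $\End^0U$ are rigid, we have $h^1(\End U\otimes\End U)=0$. So $\Sym^2U$ and $\Lambda^2U$ are rigid.

Finally, for $b\ne0$ the connected monodromy of $U_b\oplus U^\vee$ is $\SL_q\times\SL_q$. Otherwise, by the Goursat--Kolchin--Ribet criterion \cite[1.8.2]{Ka-ESDE}, $U_b$ would be a rank one twist of $U$ or of $U^\vee$. Then $U_b\otimes U^\vee$ would be reducible.
\end{proof}

\begin{rmk}
For $p\ge5$ and $b=0$, substitute $x=y-s/2$ in the stalk above. The phase becomes $3sy^2+(s^{1/q}+s^q)y+s^3/4$. Evaluating this Gauss sum shows that the trace function of $\End^0U$ is \eqref{sum}, up to a constant twist.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{examples} for $p=2$]
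Let $q\ge4$ be a power of $2$, and let $\chi$ be a multiplicative character of odd order $N>1$. Put
$$\sM:=\sL_{\psi(x^{q+1})}\otimes j_!\sL_{\chi(x)},\qquad U:=FT_\psi(\sM).$$
Then $U$ is lisse on $\A^1$, of rank $q+1$. By stationary phase \cite{La}, its restriction to $I_\infty$ is the sum of $\sL_{\overline\chi}$ and an irreducible representation of dimension $q$. As $\chi\neq\overline\chi$, the dual $U^\vee$ is not isomorphic to any $U\otimes\sL_{\psi(at)}$. So the inverse Fourier transform of $U\otimes U$ has no punctual constituent.

The generic rank of this inverse transform is $2$. Indeed, for generic $s$, the sheaf $\sM(x)\otimes\sM(x+s)$ has two finite singularities, both tame, and Swan conductor $1$ at infinity. Hence $\Sym^2U$ and $\Lambda^2U$ are both Fourier transforms of rank one sheaves. They are irreducible, rigid and not isomorphic, and it follows that $\End^0U$ is irreducible.

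In particular $U$ is primitive. If its projective group is finite, then Jordan's theorem bounds its order in terms of $q$. Since $\det U$ has $2$-power order, this bounds $N$ in terms of $q$. So for large $N$ the connected monodromy of $U$ is $\SL_{q+1}$.
\end{proof}

\end{document}
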